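\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\comp}{\mathrm{COMP}}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{1em}$\square$\vspace{1em}}

\title{{\bf Spurious states and the computability of tensor products of modules for a vertex operator algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

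\begin{document}
\maketitle

\begin{abstract}
The algorithm of Nahm, Gaberdiel and Kausch presents a truncated fusion product as the quotient of a finite-dimensional space by its ``spurious states.'' These states are found by an open-ended search, so that in general the algorithm gives only an upper bound. We give a stopping rule for finitely presented $C_1$-cofinite modules over a freely generated vertex operator algebra, or over its quotient by a finitely generated ideal. Each truncation of the tensor product is the cokernel of a finite matrix whose size is given by an explicit formula. It follows that these truncations, and the fusion rules, are computable. The operator product expansions may be nonlinear and the modules may be logarithmic, and we assume neither rationality nor $C_2$-cofiniteness.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{N}, Nahm introduced a method for calculating the fusion product of two modules for a chiral algebra from their null vectors, and in \cite{GK}, Gaberdiel and Kausch extended it from the lowest level of the product to an arbitrary depth $d$. If one of the modules is quasi-rational, or in current terminology $C_1$-cofinite, the truncation of the product at depth $d$ is a quotient of an explicit finite-dimensional space. The elements of the kernel are called {\it spurious states}. One finds them by running through an infinite list of relations. Nahm pointed out that, because of these states, his finite computations give only upper bounds for the fusion multiplicities. The problem is to know when all of them have been found.

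In the present work we solve this problem when both modules are $C_1$-cofinite and the algebra is given by free generators and finitely many null vectors. The terms in the following statement are defined in Sections 2 and 5.

\begin{theo}\label{main}
Let $V$ be a vertex operator algebra freely generated by finitely many quasi-primary vectors of positive weight, and let $\bar V$ be its quotient by a finitely generated ideal. Let $W_1$ and $W_2$ be finitely presented $C_1$-cofinite $\bar V$-modules. There is an algorithm that computes the depth-$d$ truncation of $W_1\boxtimes_{P(z)}W_2$, together with the natural map onto it from $W_1\otimes W_2$. Its input consists of the operator product expansions of the generators of $V$, the generators of the ideal, the two presentations, $z$ and $d$.
\end{theo}

In particular, the algorithm finds every spurious state. The main step is Theorem \ref{bound}, which gives an explicit degree beyond which the relations yield nothing new. The algebras covered include:
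\begin{enumerate}
\item The Heisenberg, universal Virasoro and universal affine vertex operator algebras.
\item The universal $\mathcal{W}$-algebras attached to even nilpotent elements at noncritical level, among them the algebras $\mathcal{W}_N$; see \cite{KW} for their free generation.
\item The quotients of these algebras by finitely many singular vectors, such as the Virasoro minimal models and the affine algebras at positive integral level.
\end{enumerate}

The Nahm--Gaberdiel--Kausch algorithm has been a main source of information about logarithmic conformal field theory; see for example \cite{GK}, \cite{EF} and \cite{MRR}. Its output is usually supported by other evidence, such as associativity in \cite{EF} or a Verlinde formula in \cite{MRR}. Kanade and Ridout \cite{KR} compared it with the construction of tensor products by Huang, Lepowsky and Zhang \cite{HLZ}, and carried out the search for spurious states in both settings. We use the description in \cite{HLZ} by compatible functionals to identify the space that we compute.

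Exact descriptions of fusion products are known, but in general they involve infinitely many relations. The bimodules of Frenkel and Zhu (\cite{FZ}, \cite{L1}) lead to finite calculations at depth zero for affine and Virasoro algebras. For $\mathcal{W}_3$, however, three Verma modules already have infinitely many independent couplings \cite{BW}, and a single null vector imposes infinitely many conditions on them. Miyamoto \cite{M} proved that the product of two $C_1$-cofinite modules exists and is $C_1$-cofinite, again by an argument giving upper bounds. To our knowledge, no stopping rule was previously known for $\mathcal{W}$-algebras in general, even at depth zero.

In Section 2 we introduce presentations of modules and their filtrations. In Section 3 we state a basis theorem for the coinvariants of universal modules. Section 4 contains the bound, and Section 5 the algorithm. The basis theorem is proved in Section 6. In the rest of this Introduction we explain the argument.

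\subsection{The case of two polynomials}

Let $f,g\in\C[x]$ be monic of degrees $p$ and $q$. The space $\C[x]/(f,g)$ is defined by the infinitely many relations $x^kf$ and $x^kg$. Relations of high degree may cancel and leave a relation of low degree, which is the analogue of a spurious state. To control this, consider the complex
\[
\C[x]\longrightarrow\C[x]\oplus\C[x]\longrightarrow\C[x],\qquad
h\mapsto(hg,-hf),\quad(a,b)\mapsto af+bg.
\]
Filter it by degree. In the associated graded complex, $f$ and $g$ are replaced by $x^p$ and $x^q$, and the homology vanishes in degrees $\geq p+q$. So any cancellation in these degrees comes from the identity $fg=gf$ and can be removed. This is why $\C[x]/(f,g)$ is the cokernel of the Sylvester matrix.

\subsection{The vertex algebra case}

Here $\C[x]$ is replaced by the coinvariants of a tensor product of universal modules. This space is not a ring, but its associated graded space is an explicit quotient of a polynomial ring in finitely many variables. The points of the corresponding variety are tuples of meromorphic differentials on the sphere.

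For two null vectors of the same module there is no analogue of the identity $fg=gf$. Their commutator is a new relation, and there is no evident end to the process of adjoining such relations. But null vectors of different modules are inserted at different points, and they commute exactly. We show that these identities suffice. A $C_1$-cofinite module has relations whose leading terms detect any pole at its marked point. A nonzero differential of the kind that occurs has detected poles at two or more points. This confines the first homology of the graded complex to the origin, and hence to a bounded range of degrees.

Truncating a filtered complex beyond the range of its graded homology is a classical device in elimination theory, and it underlies the algorithms of Oaku and Takayama \cite{OT} for $D$-modules. What is new here is the complex to which it is applied.

\begin{rema}{\rm
We need both modules to be $C_1$-cofinite, whereas Nahm's upper bound needs only one. We do not treat algebras that are not of the form $\bar V$. The theorem concerns a given depth, and does not say at which depth the whole product is determined. We have not tried to optimize the bound.}
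\end{rema}

\section{The setting}

We use the notions of vertex operator algebra and weak module as in \cite{FHL} and \cite{LL}. We write $\N$ for the nonnegative integers.

\begin{assum}
Throughout, $V$ is a vertex operator algebra freely generated by homogeneous vectors $a^1,\dots,a^l$ of weights $\Delta_1,\dots,\Delta_l\geq1$, with $L(1)a^\alpha=0$. That is, the vectors
\[
a^{\alpha_1}_{-j_1}\cdots a^{\alpha_r}_{-j_r}\one\qquad(r\geq0,\ j_1,\dots,j_r\geq1),
\]
with the pairs $(j_\nu,\alpha_\nu)$ in nonincreasing lexicographic order, form a basis of $V$. We set $\Delta=\max_\alpha\Delta_\alpha$.
\end{assum}

Every homogeneous vector of positive weight is then a linear combination of vectors of the same weight of the forms
\begin{equation}\label{types}
a^\alpha,\qquad L(-1)u,\qquad u_{-1}v\quad(\wt u,\wt v>0).
\end{equation}
For $f\in\C((x))$, put $v[f]=\res_xf(x)Y(v,x)$ and $f^{(j)}=\frac{1}{j!}\frac{d^jf}{dx^j}$. On any weak module we have
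\begin{eqnarray}
(L(-1)v)[f]&=&-v[f^{(1)}],\label{der}\\
\bigl[u[f],v[g]\bigr]&=&\sum_{j\geq0}(u_jv)[f^{(j)}g],\label{comm}\\
\sum_{k\geq0}\bigl(u[fx^{-k-1}]\,v[gx^k]+v[gx^{-k-1}]\,u[fx^k]\bigr)&=&\sum_{j\geq0}(u_{j-1}v)[f^{(j)}g].\label{iter}
\end{eqnarray}
The last two formulas are components of the Jacobi identity, and the sums are finite on each vector.

For homogeneous $v$, let $v(k)=v_{\wt v-1+k}$. We say that this mode {\it lowers by $k$}. A {\it graded module} is a weak module $W=\coprod_{m\in\N}W(m)$ such that $v(k)W(m)\subset W(m-k)$. The elements of $W(m)$ have {\it level} $m$. Such a module is {\it $C_1$-cofinite} if the vectors $v_{-1}w$ with $\wt v>0$ span a subspace of finite codimension.

For a weak module $W$, let
\[
\Omega_m(W)=\{w\in W\mid v(k)w=0\mbox{ for all homogeneous }v\mbox{ and all }k>m\}.
\]
Let $M(m)$ be the weak module generated by a vector $e$ subject only to the condition $e\in\Omega_m(M(m))$. Thus
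\begin{equation}\label{univ}
\mathrm{Hom}_V(M(m),W)=\Omega_m(W).
\end{equation}
The defining relations are homogeneous, and $M(m)$ is spanned by the vectors $v(k)e$ (\cite{LL}, Proposition 4.5.6). Hence $M(m)$ is a graded module, with $e$ of level $m$.

A {\it word} is a product of modes of homogeneous vectors. Its {\it degree} is the sum of the weights of these vectors. Suppose that a weak module $W$ has a given set of generators, each with an assigned degree, which is $0$ unless we say otherwise. Let $F_pW$ be the span of the words applied to generators, with total degree at most $p$. By (\ref{types}), (\ref{der}) and (\ref{iter}), words in the modes $a^\alpha(k)$ suffice to span $F_pW$. By (\ref{comm}), a commutator lowers the degree. Therefore $\gr W$ is a module over the polynomial ring in variables $x_{\alpha,k}$ ($k\in\Z$) of degree $\Delta_\alpha$, where $x_{\alpha,k}$ acts as $a^\alpha(k)$. It is generated by the classes of the generators. For $W=V$ with the generator $\one$, it is the polynomial ring in the $x_{\alpha,k}$ with $k\leq-\Delta_\alpha$.

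\begin{defi}{\rm
A {\it finite presentation} of a graded module $W$ is an exact sequence
\[
R\longrightarrow M\longrightarrow W\longrightarrow0
\]
of graded modules, where $M$ and $R$ are finite direct sums of modules $M(m)$. The images in $M$ of the generators of $R$ are the {\it relations}. Each relation is written as a combination of words in the $a^\alpha(k)$ applied to generators of $M$, all terms having the same level. The largest degree of these words is the {\it degree} of the relation, and we assign this degree to the corresponding generator of $R$. The terms of this degree, with each $a^\alpha(k)$ replaced by $x_{\alpha,k}$, form the {\it symbol} of the relation.}
\end{defi}

For example, a quotient of a Verma module by finitely many singular or subsingular vectors is finitely presented. No semisimplicity of $L(0)$ is required in the definition.

\begin{defi}\label{monic}{\rm
A finite presentation is {\it monic} if for every generator $e$ of $M$, every $\alpha$ and every $k$ with $1-\Delta_\alpha\leq k\leq0$, some relation has symbol $x_{\alpha,k}^re$ with $r\geq1$. It is {\it weakly monic} if this holds for $k=0$.}
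\end{defi}

\begin{propo}\label{makemonic}
Let $M$ be a finite direct sum of modules $M(m)$, and let $M\to W$ be a surjection of graded modules. If $W$ is $C_1$-cofinite, the kernel contains relations with the symbols required of a monic presentation. If all the $W(m)$ are finite-dimensional, it contains those required of a weakly monic presentation.
\end{propo}
\pf Suppose that $W$ is $C_1$-cofinite. Choose a graded complement to the span of the $v_{-1}w$ with $\wt v>0$. It lies in $F_cW$ for some $c\geq0$. Since $v_{-1}$ raises both the level and the degree by $\wt v$, induction gives $W(m)\subset F_{m+c}W$ for all $m$. If $e$ has level $m$ and $k\geq1-\Delta_\alpha$, then $a^\alpha(k)^re$ has level at most $m+r(\Delta_\alpha-1)$. For $r>m+c$ its image therefore lies in $F_{r\Delta_\alpha-1}W$, and this is a relation with symbol $x_{\alpha,k}^re$.

If $W(m)$ is finite-dimensional, it lies in some $F_cW$. The same conclusion then holds for $k=0$ and $r>c$. \epf

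\section{Coinvariants of universal modules}

Fix $n\geq2$ and distinct points $z_1,\dots,z_{n-1}\in\C$, and let $z_n=\infty$. With $t$ the global coordinate, we use the local coordinates $x=t-z_i$ and $x=1/t$. The opposite vertex operator is
\begin{equation}\label{opp}
Y^o(v,t)=Y(e^{tL(1)}(-t^{-2})^{L(0)}v,t^{-1}).
\end{equation}
Let $W_1,\dots,W_n$ be weak modules. For $v\in V$ and a rational function $f$ with poles only at the $z_i$, define an operator on $W_1\otimes\cdots\otimes W_n$ by
\[
v\langle f\rangle=\sum_{i<n}\res_xf(z_i+x)Y_i(v,x)-\res_tf(t)Y^o_n(v,t).
\]
Here $Y_i$ acts on the $i$-th factor, and in the last term $f$ is expanded at $\infty$.

\begin{defi}{\rm
The space of {\it coinvariants} $Q(W_1,\dots,W_n)$ is the quotient of $W_1\otimes\cdots\otimes W_n$ by the sum of the images of the operators $v\langle f\rangle$.}
\end{defi}

The functor $Q$ is right exact in each variable. When the $W_i$ are filtered as in Section 2, we give $Q$ the quotient of the tensor product filtration.

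Fix $N\geq1$. Let $B_\alpha$ be the space of meromorphic differentials $\beta(t)(dt)^{\Delta_\alpha}$ with poles only at $z_1,\dots,z_n$, of order at most $N\Delta_\alpha$. Its dimension is
\begin{equation}\label{balpha}
b_\alpha=(nN-2)\Delta_\alpha+1.
\end{equation}
Let $P$ be the ring of polynomial functions on $\bigoplus_\alpha B_\alpha$, graded so that $B_\alpha^*$ has degree $\Delta_\alpha$. Let $x_{i,\alpha,k}\in B_\alpha^*$ be the coefficient of $x^{-k-\Delta_\alpha}(dx)^{\Delta_\alpha}$ in the expansion at $z_i$.

We call the $x_{i,\alpha,k}$ with $0<k\leq(N-1)\Delta_\alpha$ the {\it lowering variables}. They are linearly independent, because for each $\alpha$ there are $n(N-1)\Delta_\alpha$ of them and their common kernel has dimension $(n-2)\Delta_\alpha+1$. Let $I_{i,m}\subset P$ be the ideal generated by the products $x_{i,\alpha_1,k_1}\cdots x_{i,\alpha_r,k_r}$ of lowering variables with $k_1+\cdots+k_r>m$.

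Suppose that each $W_i$ is generated by one vector, killed by $a^\alpha(k)$ whenever $k>(N-1)\Delta_\alpha$. Then the corresponding variables act as zero on $\gr W_i$. Since $a^\alpha$ is quasi-primary, $a^\alpha\langle f\rangle$ is the sum over $i$ of the operators $a^\alpha[f_i]$ on the $i$-th factor, where $f_i(x)(dx)^{1-\Delta_\alpha}$ is the local expression for $f(t)(dt)^{1-\Delta_\alpha}$. By Serre duality, the linear forms induced by these operators on the associated graded space are exactly the linear relations among the functions $x_{i,\alpha,k}$, $k\leq(N-1)\Delta_\alpha$, on $B_\alpha$. We obtain a surjection of graded $P$-modules
\begin{equation}\label{surj}
P\longrightarrow\gr Q(W_1,\dots,W_n).
\end{equation}

The following theorem is proved in Section 6. It is a version for several points of the Poincar\'e--Birkhoff--Witt theorems for freely generated algebras in \cite{DK} and \cite{A}.

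\begin{theo}\label{basis}
If $m_1,\dots,m_n<N$, then (\ref{surj}) induces an isomorphism
\[
P/(I_{1,m_1}+\cdots+I_{n,m_n})\cong\gr Q(M(m_1),\dots,M(m_n)).
\]
\end{theo}

\begin{corol}\label{pbw}
The module $\gr M(m)$ is the quotient of $\C[x_{\alpha,k}]$ by the ideal generated by the monomials $x_{\alpha_1,k_1}\cdots x_{\alpha_r,k_r}$ with all $k_\nu>0$ and $\sum k_\nu>m$.
\end{corol}
\pf These monomials kill $e$, since there are no negative levels. Now take $n=2$ and $z_1=0$, and consider the filtered map $w\mapsto w\otimes e$ from $M(m)$ to $Q(M(m),M(m'))$. The $x_{1,\alpha,k}$ with $|k|\leq(N-1)\Delta_\alpha$ form a basis of $B_\alpha^*$, and $x_{2,\alpha,k}=\pm x_{1,\alpha,-k}$. So a polynomial outside the stated ideal has nonzero image in $P/(I_{1,m}+I_{2,m'})$ for large $m'$ and $N$. \epf

\begin{rema}\label{effective}{\rm
Both results give bases consisting of words, and any word can be expanded in these bases in finitely many steps. One first rewrites its symbol in terms of basis monomials. One then performs the same steps on the word, using commutators and the operators $a^\alpha\langle f\rangle$. The error has lower degree. It involves modes of the vectors $a^\alpha_ja^\beta$ with $j\geq0$, which (\ref{der}) and (\ref{iter}) express through modes of the generators. Each infinite sum is cut off by the absence of negative levels. Thus the only information needed about $V$ is the list of the products $a^\alpha_ja^\beta$, $j\geq0$.}
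\end{rema}

\section{The bound for spurious states}

Let $R_i\to M_i\to W_i\to0$, $1\leq i\leq n$, be finite presentations. We assume that they are monic for $i<n$ and weakly monic for $i=n$. We use the following integers:
\begin{itemize}
\item $m$ is the largest level of a generator of any $M_i$ or $R_i$, and $N=m+1$;
\item $\delta$ is the largest degree of a relation;
\item $s$ is the maximum of $N$ and of the exponents $r$ used in Definition \ref{monic}.
\end{itemize}
With $b_\alpha$ as in (\ref{balpha}), set
\begin{equation}\label{Ldef}
\sigma=s\sum_{\alpha=1}^l\Delta_\alpha b_\alpha,\qquad L=\delta+6\sigma.
\end{equation}

Take the tensor product of the $n$ complexes $R_i\to M_i$ and pass to coinvariants. The result ends with
\[
C_2\stackrel{\partial}{\longrightarrow}C_1\stackrel{\partial}{\longrightarrow}C_0.
\]
Here $C_0=Q(M_1,\dots,M_n)$. The space $C_1$ is the direct sum of the spaces obtained from it by replacing one $M_i$ by $R_i$, and $C_2$ is the direct sum of those obtained by replacing two. The differential preserves the filtration, each $F_pC_j$ is finite-dimensional, and by right exactness
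\[
Q(W_1,\dots,W_n)=C_0/\partial C_1.
\]

\begin{theo}\label{bound}
The natural map
\[
F_LC_0/\partial(F_LC_1)\longrightarrow Q(W_1,\dots,W_n)
\]
is an isomorphism.
\end{theo}

We first describe the graded complex $G_j=\gr C_j$. Let $A_i$ be the direct sum of the modules $P/I_{i,m(e)}$, where $e$ runs over the generators of $M_i$ and $m(e)$ is the level of $e$. Define $A'_i$ in the same way from $R_i$, with each generator placed in its assigned degree.

The symbols of the relations, written in the variables $x_{i,\alpha,k}$, define a map $A'_i\to A_i$. To see that it is well defined, consider a monomial multiplying $e$ in a symbol of level $m'$. Its positive indices $k$ have sum at least $m(e)-m'$, so it multiplies $I_{i,m'}$ into $I_{i,m(e)}$. By Theorem \ref{basis}, $G_2\to G_1\to G_0$ consists of the last three terms of the tensor product over $P$ of the complexes $A'_i\to A_i$. We write $H_0$ and $H_1$ for its homology.

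The {\it distinguished variables at $z_i$} are the $x_{i,\alpha,k}$ with $1-\Delta_\alpha\leq k\leq0$ if $i<n$, and the $x_{n,\alpha,0}$ if $i=n$. Let $J_i$ be the ideal generated by their $s$-th powers. By our assumption on the presentations, $J_i$ kills the cokernel of $A'_i\to A_i$. The $s$-th power of a lowering variable kills every $G_j$.

\begin{lemma}\label{span}
For each $i$, the lowering variables and the distinguished variables at the points $z_j$, $j\neq i$, together span $\bigoplus_\alpha B_\alpha^*$.
\end{lemma}
\pf Let $\beta\in B_\alpha$ be killed by these variables. Its pole at $z_i$ has order at most $\Delta_\alpha$. It is regular at every $z_j$ with $j\neq i,n$. If $i\neq n$, its pole at $z_n$ has order at most $\Delta_\alpha-1$. So the orders of its poles add up to less than $2\Delta_\alpha$, and $\beta=0$. \epf

For each $i$, we choose from these variables a basis of each $B_\alpha^*$. We call the resulting generators of $P$ the {\it $i$-th coordinates}. By (\ref{Ldef}), a monomial in them of degree greater than $c\sigma$ contains some variable with exponent greater than $cs$.

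\begin{lemma}\label{H0}
The module $H_0$ vanishes in degrees greater than $\sigma$. This holds even if the $n$-th presentation is not weakly monic.
\end{lemma}
\pf The module $H_0$ is generated in degree $0$, and it is killed by the $s$-th power of each of the $n$-th coordinates. \epf

\begin{lemma}\label{kill}
Every homogeneous element of $P$ of degree greater than $3\sigma$ kills $H_1$.
\end{lemma}
\pf We first show that $J_i^2J_j$ kills $H_1$ for $i\neq j$. Write $G_{1,h}$ and $G_{2,ih}$ for the summands of $G_1$ and $G_2$. Let $c=(c_1,\dots,c_n)\in G_1$ be a cycle, and let $p,p'\in J_i$ and $q\in J_j$.

For $h\neq i$, the cokernel of $G_{2,ih}\to G_{1,h}$ is killed by $J_i$. Hence $pc$ is homologous to a cycle
\[
c'\in G_{1,i}=A'_i\otimes S,\qquad S=\bigotimes_{h\neq i}A_h.
\]
Let $K$ and $T$ be the kernel and the image of $A'_i\to A_i$. Multiplication by $p'$ on $T$ factors as $T\subset A_i\to T$. Since $c'$ maps to zero in $A_i\otimes S$, the element $p'c'$ maps to zero in $T\otimes S$. By right exactness, $p'c'$ comes from $K\otimes S$.

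Let $S'$ be obtained from $S$ by replacing $A_j$ by $A'_j$. The cokernel of $K\otimes S'\to K\otimes S$ is killed by $J_j$, so $qp'c'$ comes from an element of $K\otimes S'$. The image of this element in $G_{2,ij}=A'_i\otimes S'$ has boundary $\pm qp'c'$, because $K$ maps to zero in $A_i$. Thus $qp'pc$ is a boundary.

Now take a monomial of degree greater than $3\sigma$ in the $n$-th coordinates. It has the form $\xi^{2s}\mu$, where $\xi$ is a coordinate and $\deg\mu>3\sigma-2s\Delta\geq\sigma$. If $\xi$ is a lowering variable, the monomial kills $G_1$. Otherwise $\xi^{2s}\in J_i^2$ for some $i$. Expand $\mu$ in the $i$-th coordinates. Each term is divisible by the $s$-th power of a lowering variable or lies in some $J_j$ with $j\neq i$. In either case its product with $\xi^{2s}$ kills $H_1$. \epf

\begin{lemma}\label{H1}
The module $H_1$ vanishes in degrees greater than $L$.
\end{lemma}
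\pf For a finitely generated graded $P$-module $E$, let $t_j(E)$ be the largest degree occurring in $\tor_j^P(E,\C)$. Let $Z_1$ be the kernel of $G_1\to G_0$. The exact sequences
\[
0\to Z_1\to G_1\to\partial G_1\to0,\qquad0\to\partial G_1\to G_0\to H_0\to0
\]
give
\[
t_0(Z_1)\leq\max\{t_0(G_1),\,t_1(G_0),\,t_2(H_0)\}.
\]
We have $t_0(G_1)\leq\delta$. The ideals defining $G_0$ are generated by products of at most $m+1$ variables, so $t_1(G_0)\leq(m+1)\Delta\leq\sigma$. The Koszul resolution of $\C$ and Lemma \ref{H0} give $t_2(H_0)\leq\sigma+2\Delta\leq3\sigma$. Hence $Z_1$, and with it $H_1$, is generated in degrees at most $\delta+3\sigma$. Now apply Lemma \ref{kill}. \epf

\noindent{\it Proof of Theorem \ref{bound}}\hspace{2ex} Lemma \ref{H0} and descending induction on the degree give
\begin{equation}\label{reduce}
F_pC_0=F_\sigma C_0+\partial(F_pC_1)\qquad\mbox{for }p\geq\sigma.
\end{equation}
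So the map is surjective. Suppose that $y\in F_pC_1$, $\partial y\in F_LC_0$ and $p>L$. The class of $y$ in the degree-$p$ part of $G_1$ is a cycle, and by Lemma \ref{H1} it is a boundary. Subtracting an element of $\partial(F_pC_2)$, we can therefore move $y$ into $F_{p-1}C_1$ without changing $\partial y$. Repeating this gives $\partial y\in\partial(F_LC_1)$, which proves injectivity. \epf

\section{Computation of tensor products}

In this section the marked points are $z\neq0$, $0$ and $\infty$, in this order, with one further point added in Subsection 5.3.

\subsection{Truncations as coinvariants}

A {\it grading-restricted generalized module} is a weak module that is the direct sum of finite-dimensional generalized $L(0)$-eigenspaces, with the eigenvalues bounded below in each coset of $\Z$. A finitely generated graded module with finite-dimensional levels has these properties. Indeed, $L(0)$ minus the level operator is a locally finite module endomorphism, so it satisfies a polynomial equation. This applies in particular to $C_1$-cofinite graded modules.

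For such a module $Z$, let $Z^{>d}$ be the sum of the images of the modes $v(-k)$ with $k>d$. By Proposition 4.5.6 of \cite{LL}, allowing products of modes that raise the weight by more than $d$ gives the same space. The quotient $Z/Z^{>d}$ is the {\it depth-$d$ truncation} of $Z$, as in \cite{GK}.

We use the following results from Section 5.2 of \cite{HLZ}. Let $W_1$ and $W_2$ be grading-restricted generalized modules. The functionals on $W_1\otimes W_2$ satisfying the $P(z)$-compatibility condition form a weak module $\comp$. Consider the elements of $\comp$ that generate grading-restricted generalized submodules. If these elements form a grading-restricted generalized module, then its contragredient is the tensor product $W_1\boxtimes_{P(z)}W_2$ in the category of such modules, and
\[
\langle\lambda,w_1\boxtimes_{P(z)}w_2\rangle=\lambda(w_1\otimes w_2).
\]
The compatibility condition says that, on the given functional, the transpose of the terms of $v\langle f\rangle$ at $z$ and $0$ agrees with $\res_tf(t)Y^o(v,t)$. Consequently, for any weak module $X$,
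\begin{equation}\label{hom}
Q(W_1,W_2,X)^*=\mathrm{Hom}_V(X,\comp).
\end{equation}

\begin{propo}\label{trunc}
Let $W_1$ and $W_2$ be $C_1$-cofinite graded modules. Then $Z=W_1\boxtimes_{P(z)}W_2$ exists, and
\[
Z/Z^{>d}\cong Q(W_1,W_2,M(d)).
\]
The class of $w_1\boxtimes_{P(z)}w_2$ corresponds to the class of $w_1\otimes w_2\otimes e$.
\end{propo}
\pf By (\ref{univ}) and (\ref{hom}), the dual of $Q(W_1,W_2,M(d))$ is $\Omega_d=\Omega_d(\comp)$. By Proposition \ref{makemonic}, $W_1$ and $W_2$ are quotients of modules with monic presentations. So $\Omega_d$ is finite-dimensional, by Lemma \ref{H0}.

The union $\Omega$ of the $\Omega_d$ is a submodule of $\comp$, and $L(0)$ preserves each $\Omega_d$. Let $\lambda\in\Omega_d$ be a nonzero generalized eigenvector of weight $h$, and consider the corresponding map $M(d)\to\comp$. The lowest level with nonzero image is mapped into $\Omega_0$. Hence $h\in h_0+\N$ for one of the finitely many eigenvalues $h_0$ of $L(0)$ on $\Omega_0$. It follows that each generalized eigenspace of $\Omega$ lies in a single $\Omega_d$. Thus $\Omega$ is a grading-restricted generalized module.

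Every grading-restricted generalized submodule of $\comp$ lies in $\Omega$. So $Z$ exists and is the contragredient of $\Omega$. The annihilator of $Z^{>d}$ in $\Omega$ is $\Omega_d$, which gives the isomorphism. \epf

\subsection{The algorithm for $V$}

As usual in statements about algorithms, all the input is assumed to be defined over a finitely generated subfield of $\C$, given so that its arithmetic is effective. The calculations below are linear algebra over this field.

\vspace{1em}
\noindent{\it Proof of Theorem \ref{main} for $\bar V=V$}\hspace{2ex} There are three steps.

{\it Step 1.} Make the presentations of $W_1$ and $W_2$ monic. To do this, apply words to the given relations one after another, and expand the results in the basis of Corollary \ref{pbw}. Continue until their span contains relations with all the required symbols. By Proposition \ref{makemonic}, this happens after finitely many steps.

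{\it Step 2.} Replace $M(d)$ by a module with a weakly monic presentation. Let $T_\alpha$ be the endomorphism of $M(d)$ with $T_\alpha e=a^\alpha(0)e$. It induces an endomorphism of $Q_d=Q(W_1,W_2,M(d))$. Form the complex of Section 4, presenting $M(d)$ with no relations. Formula (\ref{reduce}) uses only Lemma \ref{H0}, so it still holds. Using it, compute a linear operator on $F_\sigma C_0$ that lifts $T_\alpha$ along the surjection $F_\sigma C_0\to Q_d$. Its characteristic polynomial $p_\alpha$ satisfies $p_\alpha(T_\alpha)Q_d=0$.

Let $X$ be the quotient of $M(d)$ by the relations $p_\alpha(a^\alpha(0))e$ for $1\leq\alpha\leq l$. This presentation is weakly monic, and
\[
Q(W_1,W_2,X)=Q_d\Big/\sum_\alpha p_\alpha(T_\alpha)Q_d=Q_d.
\]

{\it Step 3.} Form the complex for $W_1$, $W_2$ and $X$, and read off $L$ from (\ref{Ldef}). Compute the matrix of $\partial:F_LC_1\to F_LC_0$ as in Remark \ref{effective}. By Theorem \ref{bound} and Proposition \ref{trunc}, its cokernel is the depth-$d$ truncation. The class of any $w_1\otimes w_2\otimes e$ in this cokernel is found from (\ref{reduce}). \epf

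The spurious states in any finite-dimensional subspace of $W_1\otimes W_2$ are now the kernel of a known matrix. The modes of $V$ act between truncations through homomorphisms among the modules $M(d)$, so their matrices are computed in the same way.

\begin{corol}
Let $W_1$, $W_2$ and $W_3$ be finitely presented graded $V$-modules. Suppose that $W_1$ and $W_2$ are $C_1$-cofinite and that $W_3$ has finite-dimensional levels. Then the dimension of the space of logarithmic intertwining operators of type $\binom{W_3'}{W_1\,W_2}$ is computable from the presentations.
\end{corol}
\pf By Section 4.1 of \cite{HLZ}, this space is isomorphic to the space of $P(z)$-intertwining maps of the same type, which is $Q(W_1,W_2,W_3)^*$. As in Step 1, make the first two presentations monic and the third weakly monic. Then apply Theorem \ref{bound}. \epf

\subsection{The algorithm for quotients of $V$}

Let $\bar V=V/\mathcal{I}$, where $\mathcal{I}$ is generated by finitely many given homogeneous vectors. For a $V$-module $\widetilde W$, let $\mathcal{I}\widetilde W$ be the sum of the images of the modes of elements of $\mathcal{I}$. A graded $\bar V$-module is {\it finitely presented} if it is given as $\widetilde W/\mathcal{I}\widetilde W$, with $\widetilde W$ finitely presented over $V$. It need not be finitely presented over $V$. We deal with this by inserting $\bar V$ at a fourth point $z_0$.

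We use propagation of vacua (\cite{FB}, Chapter 10; \cite{NT}). This says that for finitely generated graded modules with finite-dimensional levels, the map $w\mapsto w\otimes\one$ identifies their coinvariants with the coinvariants having $V$ inserted at one more point.

\vspace{1em}
\noindent{\it Proof of Theorem \ref{main} in general}\hspace{2ex} Write $W_i=\widetilde W_i/\mathcal{I}\widetilde W_i$. The kernel of $M_i\to W_i$ has a spanning set that can be enumerated. So Step 1 still applies, and we may assume that the presentations of the $\widetilde W_i$ are monic. Step 2, applied to the $\widetilde W_i$, gives a module $X$. The operators $p_\alpha(T_\alpha)$ also kill the quotient $Q(W_1,W_2,M(d))$, so this space equals $Q(W_1,W_2,X)$. The modules $\widetilde W_i$ and $X$ have finite-dimensional levels, since the $x_{\alpha,k}$ with $k\geq0$ act nilpotently on their associated graded spaces.

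Let $\lambda\in Q(\widetilde W_1,\widetilde W_2,X)^*$, and let $\tilde\lambda$ be its extension with $V$ inserted at $z_0$. Fix $v\in V$ and $w\in\widetilde W_1\otimes\widetilde W_2\otimes X$. By Serre duality, the series
\[
\lambda(Y_1(v,x)w),\qquad\lambda(Y_2(v,x)w),\qquad\lambda(Y^o_3(v,t)w),\qquad\tilde\lambda(w\otimes e^{xL(-1)}v)
\]
are the expansions of one rational function at the four points. Hence $\lambda$ factors through $W_1\otimes W_2\otimes X$ if and only if $\tilde\lambda$ factors through $\bar V$ at $z_0$. Therefore
\[
Q(W_1,W_2,X)\cong Q(\widetilde W_1,\widetilde W_2,\bar V,X).
\]
The same comparison, for all $d$, shows that $\mathcal{I}$ acts as zero on $W_1\boxtimes_{P(z)}W_2$. So this module is also the tensor product over $\bar V$.

The quotient of $M(0)$ by the relations $a^\alpha(k)e$, $1-\Delta_\alpha\leq k\leq0$, is spanned by ordered words in the $a^\alpha_{-j}$ with $j\geq1$. It maps onto $V$, and by free generation this map is an isomorphism. Adjoining the generators of $\mathcal{I}$ as relations gives a monic presentation of $\bar V$. Now carry out Step 3 with $n=4$. \epf

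\section{Proof of the basis theorem}

It remains to prove Theorem \ref{basis}. Let $U$ be the weak module generated by a vector $e$ subject only to the relations $v_je=0$ for homogeneous $v$ and $j\geq N\wt v$. For $m<N$, the module $M(m)$ is a quotient of $U$. We first show that (\ref{surj}) is an isomorphism for $Q(U,\dots,U)$, by constructing enough functionals on this space from functionals on $V$.

Choose a point $z_0\in\C$ that is not marked. In Subsections 6.1 and 6.2, vertex operators on $V$ are written in the coordinate $x=t-z_0$. Put
\[
\pi=\prod_{i<n}(t-z_i),\qquad\varphi=\pi^Nx^{2-nN}.
\]

\subsection{A quotient of $V$}

For $h\in\N$, let $\mathcal{F}_h=\varphi^hx^{-2}\C[x^{-1}]$. This is the space of Laurent polynomials in $x$ that vanish to order at least $Nh$ at $z_1,\dots,z_{n-1}$ and have degree at most $(2-N)h-2$. Since $N\geq1$, we have the following criterion for $0\leq j\leq h$:
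\begin{equation}\label{crit}
\mbox{order}\geq Nh-j\mbox{ at each finite }z_i\ \mbox{ and }\ \deg f\leq(2-N)h-2-j\quad\Longrightarrow\quad f\in\mathcal{F}_{h-j}.
\end{equation}
Let $O\subset V$ be the span of the vectors $v[f]w$ with $v$ homogeneous, $f\in\mathcal{F}_{\wt v}$ and $w\in V$. Quotients of the type $V/O$ were studied by Gaberdiel and Neitzke \cite{GN}. Let $O_p$ be the span of the $a^\alpha[f]w$ with $f\in\mathcal{F}_{\Delta_\alpha}$ and $w\in F_{p-\Delta_\alpha}V$.

\begin{lemma}\label{gen}
If $\wt v=h$ and $f\in\mathcal{F}_h$, then $v[f]F_qV\subset O_{q+h}$.
\end{lemma}
\pf We use induction on $h$. For $h=0$ the operator $v[f]$ is zero. For $h>0$ we consider the three cases in (\ref{types}). The first is the definition of $O_{q+h}$, and the second follows from (\ref{der}) and (\ref{crit}).

In the third case, write $v=u_{-1}u'$ and $f=\varphi^hg$ with $g\in x^{-2}\C[x^{-1}]$. Apply (\ref{iter}) to $u$ and $u'$ with the functions
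\[
f_1=x^{-1}\varphi^{\wt u},\qquad f_2=x\varphi^{\wt u'}g.
\]
For $k\geq0$ we have $f_1x^{-k-1}\in\mathcal{F}_{\wt u}$ and $f_2x^{-k-1}\in\mathcal{F}_{\wt u'}$. By induction, the left-hand side maps $F_qV$ into $O_{q+h}$. On the right-hand side, the term with $j=0$ is $v[f]$. For $j\geq1$, the vector $u_{j-1}u'$ has weight $h-j$, and if it is nonzero then $f_1^{(j)}f_2\in\mathcal{F}_{h-j}$ by (\ref{crit}). So the induction hypothesis applies to these terms too. \epf

\begin{lemma}\label{count}
For the quotient filtration, $\gr(V/O)$ has the same Hilbert series as $P$.
\end{lemma}
\pf Let $E_\nu$ run over the operators $a^\alpha[\varphi^{\Delta_\alpha}x^{-k}]$ with $k\geq2$. They act on the polynomial ring $\gr V$ by linear forms $\bar E_\nu$. For fixed $\alpha$, the functions $\varphi^{\Delta_\alpha}x^{-k}$ have poles at $x=0$ of orders $b_\alpha+1,b_\alpha+2,\dots$. So the $\bar E_\nu$ are linearly independent, and $\gr V/(\bar E_\nu)$ is a polynomial ring with $b_\alpha$ variables of degree $\Delta_\alpha$ for each $\alpha$.

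By Lemma \ref{gen}, $O=\bigcup_pO_p$. It therefore suffices to show that $O_p\cap F_{p-1}V\subset O_{p-1}$. Let $w=\sum E_\nu w_\nu$ lie in this intersection, with each $w_\nu$ as in the definition of $O_p$. Then $\sum\bar E_\nu\bar w_\nu=0$. Independent linear forms are a regular sequence, so $\bar w_\nu=\sum_\mu\bar E_\mu\bar w_{\nu\mu}$ with $\bar w_{\nu\mu}=-\bar w_{\mu\nu}$. Choosing lifts of these elements, we obtain
\[
w\equiv\sum_{\nu<\mu}[E_\nu,E_\mu]\,w_{\nu\mu}\pmod{O_{p-1}}.
\]
By (\ref{comm}), each commutator is a sum of operators $(a^\alpha_ja^\beta)[f^{(j)}g]$ with $j\geq0$, $f\in\mathcal{F}_{\Delta_\alpha}$ and $g\in\mathcal{F}_{\Delta_\beta}$. In each nonzero term, (\ref{crit}) gives $f^{(j)}g\in\mathcal{F}_{\Delta_\alpha+\Delta_\beta-j-1}$. Lemma \ref{gen} now shows that $w\in O_{p-1}$. \epf

\subsection{Functionals on $V$}

Let $\mathcal{D}$ be the space of $\lambda\in V^*$ with the following property. For all $v,w\in V$, the series $\lambda(Y(v,x)w)$ is the expansion at $z_0$ of a rational function $\rho_\lambda(v,w;t)$ with poles only at $z_0,\dots,z_n$, and for fixed $v$ the orders of the poles at $z_1,\dots,z_n$ are bounded independently of $w$. For $i<n$, define $(Y_i(v,y)\lambda)(w)$ to be the expansion of $\rho_\lambda(v,w;z_i+y)$ at $y=0$. Define $(Y^o_n(v,t)\lambda)(w)$ to be the expansion of $\rho_\lambda(v,w;t)$ at $\infty$.

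For two marked points, the next lemma is Li's construction of the regular representation \cite{L2}. We include the argument for $n$ points.

\begin{lemma}\label{regular}
These operators define $n$ commuting weak module structures on $\mathcal{D}$. Moreover, $(v\langle f\rangle\lambda)(\one)=0$ for every $\lambda\in\mathcal{D}$.
\end{lemma}
\pf Fix $\lambda$, $v$ and $v'$, and choose $c$ such that $(x-x')^c[Y(v,x),Y(v',x')]=0$. The series
\[
(x-x')^c\lambda(Y(v,x)Y(v',x')w)
\]
is truncated below in both variables. After multiplication by a fixed power of $\pi(x)\pi(x')$, its degree in each variable is bounded above, independently of $w$. So the two products of vertex operators give expansions of a single rational function $\rho(t,t')$. Its poles lie on $t=t'$ and on $t,t'\in\{z_0,\dots,z_n\}$. Except at $z_0$, their orders are bounded independently of $w$.

Any fixed coefficient of the expansion of $\rho$ in $t$ at $z_i$ is a rational function of $t'$ with bounds of the same kind. Hence the operators preserve $\mathcal{D}$. Applying the operator for $v$ at $z_i$ and then the operator for $v'$ at $z_j$ amounts to expanding $\rho$ first in $t$ at $z_i$ and then in $t'$ at $z_j$. For $i\neq j$ the order of the expansions does not matter, so the operators commute.

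By associativity in $V$, the coefficient of $(t-t')^{-k-1}$ in the expansion of $\rho$ along $t=t'$ is $\rho_\lambda(v_kv',w;t')$. So at each marked point, the two products and the iterate are the three expansions of one rational function. This gives the Jacobi identity for $Y_i$ when $i<n$, and the opposite Jacobi identity for $Y^o_n$. The involution (\ref{opp}) converts the latter into the Jacobi identity (\cite{FHL}, Sections 5.2 and 5.3). The vacuum and truncation properties are clear.

Finally, $\rho_\lambda(v,\one;t)$ is regular at $z_0$. The last assertion is then the residue theorem for $f(t)\rho_\lambda(v,\one;t)\,dt$. \epf

\begin{propo}\label{Ubasis}
The map $P\to\gr Q(U,\dots,U)$ is an isomorphism.
\end{propo}
\pf Let $\lambda\in(V/O)^*$ and $\wt v=h$. By the definition of $O$,
\[
\varphi^h\lambda(Y(v,x)w)\in\C[x^{-1}]\qquad\mbox{for all }w\in V.
\]
Thus $\lambda\in\mathcal{D}$. The function $\rho_\lambda(v,w;t)$ has poles of order at most $Nh$ at the finite marked points, and it has degree at most $(N-2)h$. It follows that $v_j\lambda=0$ for $j\geq Nh$ in each of the $n$ module structures. At $\infty$ this uses (\ref{opp}): the term of $Y_n(v,y)\lambda$ coming from $L(1)^cv$ involves only powers of $y$ with exponent at least
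\[
c-2h-(N-2)(h-c)\geq-Nh.
\]

So there is a map $U^{\otimes n}\to\mathcal{D}$ commuting with the $n$ actions and sending $e^{\otimes n}$ to $\lambda$. By Lemma \ref{regular}, its composite with evaluation at $\one$ is a functional $\hat\lambda$ on $Q(U,\dots,U)$.

We claim that if $\mu\in\mathcal{D}$ satisfies $(E\mu)(\one)=0$ for every word $E$ of degree at most $p$ acting at $z_1$, then $\mu$ vanishes on $F_pV$. We use induction on $p$, the case $p=0$ being clear. Let $\wt v>0$ and $w\in F_{p-\wt v}V$. The induction hypothesis, applied to the coefficients of $Y_1(v,y)\mu$, gives $(Y_1(v,y)\mu)(w)=0$. Hence $\rho_\mu(v,w;t)=0$, and so $\mu(v_jw)=0$ for all $j$. This proves the claim.

Thus if $\hat\lambda$ vanishes on $F_pQ(U,\dots,U)$, then $\lambda$ vanishes on $F_p(V/O)$. It follows that
\[
\dim F_pQ(U,\dots,U)\geq\dim F_p(V/O)\qquad\mbox{for all }p.
\]
Together with Lemma \ref{count} and the surjectivity of (\ref{surj}), this proves the proposition. \epf

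\subsection{Proof of Theorem \ref{basis}}

Complete the lowering variables to a system of coordinates for $P$ by adding some of the $x_{i,\alpha,k}$ with $k\leq0$. Then $I=I_{1,m_1}+\cdots+I_{n,m_n}$ is a monomial ideal. For a monomial $\mu$ in these coordinates, let $w_\mu$ be the corresponding word applied to $e^{\otimes n}$. In each tensor factor we order the modes so that $k$ is nondecreasing from left to right, breaking ties by $\alpha$. By Proposition \ref{Ubasis}, the $w_\mu$ with $\deg\mu\leq p$ form a basis of $F_pQ(U,\dots,U)$.

Call a word applied to $e^{\otimes n}$ {\it deep} if, for some $i$, a right-hand segment of its $i$-th tensor factor lowers by more than $m_i$. The deep words span the kernel of
\[
U^{\otimes n}\longrightarrow M(m_1)\otimes\cdots\otimes M(m_n).
\]
Let $D_p\subset Q(U,\dots,U)$ be the span of the images of the deep words of degree at most $p$. The word $w_\mu$ is deep for $\mu\in I$. So the theorem will follow once we show that $D_p$ is spanned by the $w_\mu$ with $\mu\in I$ and $\deg\mu\leq p$. We prove this by induction on $p$.

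Take a deep word of degree $p$. Expanding a mode by (\ref{der}) or (\ref{iter}) preserves deepness, so we may assume that the word involves only modes of the generators. Suppose that it contains an adjacent pair $a^\alpha(k)a^\beta(k')$ with $k>k'$. If a segment beginning with $a^\beta(k')$ lowers by more than $m_i$, then so does the next shorter segment when $k'\leq0$, and so does the next longer one when $k'>0$. Thus some segment witnessing deepness does not separate the pair. Interchanging the pair therefore gives a deep word, and the commutator lies in $D_{p-1}$.

Modulo $D_{p-1}$, we may now assume that our word is $EBe^{\otimes n}$. Here $E$ is a word, and $B$ is a product of modes $a^\alpha(k)$ with $k>0$ in one factor $i$, lowering in total by more than $m_i$. For fixed $B$, the class of $EBe^{\otimes n}$ in $D_p/D_{p-1}$ depends only on the symbol of $E$ in $P$, for the following three reasons:
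\begin{enumerate}
\item Reordering $E$ produces words of lower degree that still end in $B$.
\item A mode $a^\alpha(k)$ with $k>(N-1)\Delta_\alpha$ can be moved to the right until it kills $e$, and all the resulting commutators are deep and of lower degree.
\item An operator $a^\alpha\langle f\rangle$ placed at the left gives zero in the coinvariants.
\end{enumerate}
We may therefore replace $E$ by a combination of ordered words in our coordinates. It remains to order the modes with $k>0$ in the factor $i$ among themselves. Their commutators lie in $D_{p-1}$, because these modes together lower by more than $m_i$. The result is a combination of the $w_\mu$ with $\mu\in I$. This completes the induction and the proof. \epf

\end{document}
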